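\documentclass[aps,pre,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{braket}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Thermodynamic uncertainty relation for continuously monitored quantum heat engines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous measurement alters the current fluctuations of a quantum heat engine, and numerical work on a double quantum dot (DQD) has shown that it can lower the entropic cost of precision. In this article we ask how low that cost can be. We consider any finite, time-reversal symmetric Markovian machine whose detectors resolve its configuration at a rate $\kappa$. We prove that every current, with mean $J$ and diffusion coefficient $D$, obeys $D/J^2\geq 2/\sigma-(2\ln 3)/\kappa$, where $\sigma$ is the entropy production rate in the reservoirs. The bound holds for arbitrary interactions, tunneling amplitudes, biases and system sizes, and its constant $2\ln3\approx2.20$ cannot be lowered below $2$. We then solve the monitored DQD exactly. There the classical bound $D/J^2\geq2/\sigma$ holds whenever dephasing can assist transport, and it holds for all parameters once the measurement strength reaches the total coupling to the reservoirs. This threshold is sharp, and below it switching on the detector can create a violation.
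\end{abstract}
\maketitle

\section{Introduction}

The output of a nanoscale heat engine fluctuates, and making it steady costs entropy. For classical Markov jump processes this cost is quantified by the thermodynamic uncertainty relation (TUR) \cite{Barato,Gingrich},
\begin{equation}
\frac{D}{J^2}\geq\frac{2}{\sigma}.
\label{eq:TUR}
\end{equation}
Here $J$ and $D$ are the mean and the diffusion coefficient of a current in the non-equilibrium steady state (NESS), $\sigma$ is the entropy production rate, and $\hbar=k_\mathrm{B}=1$. Coherent devices can violate Eq.~(\ref{eq:TUR}) \cite{Agarwalla,Ptaszynski,Kalaee,Prech,Sundelin}, and in large systems they can do so by an arbitrary factor \cite{Meier}.

In the laboratory such devices are often watched by charge detectors, which dephase them. Bettmann, Kewming and Goold \cite{Bettmann} studied a double quantum dot (DQD) engine monitored by a quantum point contact (QPC), using the framework of repeated interactions \cite{Barra}. They found numerically that, where dephasing assists transport, it also lowers the ratio $D\sigma/J^2$ without violating Eq.~(\ref{eq:TUR}). This leaves open how small the ratio can become under monitoring, both in the DQD and in any other machine.

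Several quantum TURs are known. Van Vu \cite{Vu}, following Ref.~\cite{VuSaito}, proved $D/J^2\geq2(1+\delta)^2/\sigma$, where $\delta$ is computed from a generalized inverse of the Liouvillian. Other relations supplement the entropy production with a forward-backward asymmetry \cite{VuHonma} or, under feedback, with information terms \cite{Tojo,Honma}. Evaluating these corrections requires detailed knowledge of the dynamics. Brandner and Saito \cite{Brandner} proved $D\geq J/\sinh(\sigma/2J)$, which needs no such knowledge. Their result concerns particle currents of non-interacting fermions, with dephasing modeled by probe terminals.

In the present work we show that the strength of the monitoring alone limits the violation of Eq.~(\ref{eq:TUR}). For a time-reversal symmetric machine whose detectors resolve its configuration at the rate $\kappa$ defined in Eq.~(\ref{eq:kappa}), every current satisfies
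\begin{equation}
\boxed{\;\frac{D}{J^2}\geq\frac{2}{\sigma}-\frac{2\ln3}{\kappa}\;}
\label{eq:main}
\end{equation}
The rate $\kappa$ depends only on how the detectors couple to the machine. The tunneling amplitudes may be much larger than $\kappa$, so that no classical rate equation need apply. To our knowledge, no earlier quantum TUR has a correction that is independent of the Hamiltonian, the reservoirs and the size of the system. The constant in Eq.~(\ref{eq:main}) is within $10\%$ of the best possible one.

Our derivation builds on two existing ideas. The first is to cut quantum trajectories at renewal events \cite{Carollo}. The second is to obtain uncertainty relations from a detailed fluctuation theorem \cite{Proesmans,Hasegawa,Timpanaro,Falasco,Ray}. The difficulty here is that the random duration of a trajectory segment is correlated with the charge it transfers. The semi-Markov TUR of Ref.~\cite{Ertel}, which rests on direction-time independence, therefore does not apply. The new step is to bound the effect of this correlation by the entropy production.

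Section~\ref{sec:model} introduces the machine, its thermodynamics and the rate $\kappa$. In Sec.~\ref{sec:TUR} we derive Eq.~(\ref{eq:main}) and a companion bound for large dissipation, and we examine their tightness. In Sec.~\ref{sec:DQD} we solve the DQD of Ref.~\cite{Bettmann} and determine when it obeys Eq.~(\ref{eq:TUR}). Section~\ref{sec:disc} discusses consequences and limitations.

\section{Continuously monitored machine}
\label{sec:model}

\subsection{The machine and the GKSL ME}

The machine has a finite orthonormal basis of configurations $\ket{x}$, such as the charge states of an array of quantum dots. It evolves under the Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) master equation (ME) $\dot{\hat\rho}=\mathcal L\hat\rho$, with
\begin{equation}
\mathcal L\hat\rho=-i[\hat H,\hat\rho]+\sum_k\mathcal D[\hat L_k]\hat\rho+\sum_j\mathcal D[\hat M_j]\hat\rho
\label{eq:ME}
\end{equation}
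and $\mathcal D[\hat L]\hat\rho=\hat L\hat\rho\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\hat\rho\}$. The operators $\hat L_k$ describe the reservoirs. The operators $\hat M_j=\sum_xm_j(x)\ket x\!\bra x$, with real $m_j(x)$, describe the detectors. A QPC of measurement strength $\Gamma$ on dot $j$ corresponds to $\hat M_j=\sqrt\Gamma\,\hat c_j^\dagger\hat c_j$ \cite{Goan,Bettmann}.

If $\hat H$ conserves the total charge and each $\hat L_k$ changes it by a definite amount, we group the configurations into sectors of fixed charge and consider only states with no coherence between sectors. Otherwise all configurations form one sector. We assume that the NESS $\hat\rho_\mathrm{s}$ is unique.

A current increases by $\nu_k$ at each jump of type $k$. Replacing $\hat L_k\hat\rho\hat L_k^\dagger$ by $e^{\chi\nu_k}\hat L_k\hat\rho\hat L_k^\dagger$ in Eq.~(\ref{eq:ME}) defines the tilted generator $\mathcal L_\chi$. Its eigenvalue $\lambda(\chi)$ with $\lambda(0)=0$ is simple and analytic for small $\chi$, and \cite{Landi}
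\begin{equation}
J=\lambda'(0)=\sum_k\nu_k\Tr[\hat L_k\hat\rho_\mathrm{s}\hat L_k^\dagger],\qquad D=\lambda''(0).
\end{equation}
This is the diffusion coefficient used in Ref.~\cite{Bettmann}.

\subsection{Thermodynamics in the framework of repeated interactions}

Time reversal is complex conjugation in the basis $\ket x$, and $T$ denotes transposition in that basis. We assume that the jumps come in pairs $(k,\tilde k)$, where $\tilde k=k$ is allowed, such that
\begin{equation}
\begin{gathered}
\hat H^T=\hat H,\qquad \hat L_{\tilde k}=e^{-s_k/2}\hat L_k^T,\\
\Big(\sum_k\hat L_k^\dagger\hat L_k\Big)^T=\sum_k\hat L_k^\dagger\hat L_k .
\end{gathered}
\label{eq:micro}
\end{equation}
Here $s_k=-s_{\tilde k}$ is the entropy that jump $k$ delivers to the reservoirs. Currents obey $\nu_{\tilde k}=-\nu_k$. The entropy production rate is the current with $\nu_k=s_k$,
\begin{equation}
\sigma=\sum_ks_k\Tr[\hat L_k\hat\rho_\mathrm{s}\hat L_k^\dagger].
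\label{eq:sigma}
\end{equation}

For real matrices $\hat H$ and $\hat L_k$, Eq.~(\ref{eq:micro}) is ordinary local detailed balance. This covers the local ME of Ref.~\cite{Bettmann}, also after adding Coulomb interactions. Equation~(\ref{eq:micro}) also covers strong collisions with thermal units that arrive at a Poisson rate $w$. Indeed, a real coupling generates a unitary $\hat U=\hat U^T$. If the unit levels $\ket b$ have populations $p_b$, the jump operators $\sqrt{wp_b}\bra a\hat U\ket b$ then satisfy Eq.~(\ref{eq:micro}) with $s=\ln(p_b/p_a)$.

In both cases $\sigma=-\sum_\alpha\dot Q_\alpha/T_\alpha$, where $\dot Q_\alpha$ is the heat current out of reservoir $\alpha$ \cite{Barra}. Dissipation inside the detectors is not included, so $\sigma$ is the quantity called $\sigma_\mathrm{DQD}$ in Ref.~\cite{Bettmann}.

\subsection{Readout rate of the detectors}

We define
\begin{equation}
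\kappa=\min_v\sum_j\Big(\sum_xm_j(x)v_x\Big)^2 ,
\label{eq:kappa}
\end{equation}
where $v$ runs over real vectors supported in a single sector, with $\sum_xv_x=0$ and $\sum_xv_x^2=1$. We assume $\kappa>0$. A DQD with one QPC has $\kappa=\Gamma/2$. With a QPC on every dot, $\kappa=\Gamma$ for a triple dot at any filling, and for an array of any size that holds at most one electron.

To interpret $\kappa$, note that $\mathcal D[\hat M_j]$ multiplies $\bra x\hat\rho\ket y$ by $-[m_j(x)-m_j(y)]^2/2$. Let $\mathsf Z$ project onto the zero-sum vectors of one sector. By Eq.~(\ref{eq:kappa}), the real matrix $\mathsf Z(\sum_jm_jm_j^T-\kappa)\mathsf Z$ is positive semidefinite, so it can be written as $\sum_lm_l'm_l'^T$. Evaluating both forms on the difference of two basis vectors $x\neq y$ of the sector gives
\begin{equation}
\sum_j[m_j(x)-m_j(y)]^2=2\kappa+\sum_l[m'_l(x)-m'_l(y)]^2 .
\end{equation}
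Doing this in every sector, we find
\begin{equation}
\sum_j\mathcal D[\hat M_j]=\kappa(\Pi-1)+\sum_l\mathcal D[\hat M_l'],
\label{eq:split}
\end{equation}
where $\Pi$ deletes all off-diagonal elements and $\hat M'_l=\sum_xm'_l(x)\ket x\!\bra x$.

The first term describes projective readouts of the configuration at Poisson times of rate $\kappa$. Since Eq.~(\ref{eq:split}) leaves $\mathcal L_\chi$ unchanged, we may compute $J$ and $D$ as if these readouts took place. From now on we count the $\hat M'_l$ among the $\hat L_k$, with $\tilde k=k$ and $s_k=\nu_k=0$. This preserves Eq.~(\ref{eq:micro}), and $\mathcal L=\mathcal L^0+\kappa(\Pi-1)$ with a GKSL generator $\mathcal L^0$.

\section{Thermodynamic uncertainty relation}
\label{sec:TUR}

\subsection{Statistics between two readouts}

A segment $\omega$ begins with a readout $x$ and ends after a time $\tau$ with the next readout $y$. In between, jumps $k_1,\dots,k_n$ occur at times $\tau_1<\dots<\tau_n$. With $\pi_x=\bra x\hat\rho_\mathrm{s}\ket x$, its probability density is
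\begin{align}
p(\omega)&=\pi_x\,\kappa e^{-\kappa\tau}\,|\bra y\hat K_\omega\ket x|^2,\label{eq:p}\\
\hat K_\omega&=\hat G(\tau-\tau_n)\hat L_{k_n}\cdots\hat G(\tau_2-\tau_1)\hat L_{k_1}\hat G(\tau_1),
\end{align}
where $\hat G(\tau)=\exp[-i\hat H\tau-\frac\tau2\sum_k\hat L_k^\dagger\hat L_k]$. Angular brackets denote averages over $p$, and $N=\sum_i\nu_{k_i}$ is the transferred charge. The jump rates are bounded, so all moments used below are finite.

Since $\mathcal L^0$ preserves the trace, $\tau$ is exponentially distributed with mean $1/\kappa$. The NESS condition reads
\begin{equation}
\hat\rho_\mathrm{s}=\kappa\int_0^\infty d\tau\,e^{-\kappa\tau}e^{\tau\mathcal L^0}\Pi\hat\rho_\mathrm{s}.
\end{equation}
Its diagonal shows that $y$ has the same distribution $\pi$ as $x$. Hence $\av{X_y-X_x}=0$ for every function $X$.

We now express $J$ and $D$ through a single segment. Let $\hat\Phi$ be the Hermitian solution of $\mathcal L_\chi^\dagger\hat\Phi=\lambda\hat\Phi$ that is analytic in $\chi$ and equals the identity at $\chi=0$. For small real $\chi$ this equation is equivalent to
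\begin{equation}
\hat\Phi=\kappa\int_0^\infty d\tau\,e^{-(\kappa+\lambda)\tau}e^{\tau\mathcal L_\chi^{0\dagger}}\Pi\hat\Phi .
\end{equation}
Write $\bra x\hat\Phi\ket x=e^{\phi_x}$, with $\phi_x=\chi X_x+O(\chi^2)$. We take the diagonal element $x$, expand the propagator in jumps, multiply by $\pi_xe^{-\phi_x}$ and sum over $x$. This gives
\begin{equation}
\av{e^{\chi N-\lambda\tau+\phi_y-\phi_x}}=1 .
\end{equation}
We insert $\lambda=J\chi+D\chi^2/2+\dots$ and use $\av{\phi_y-\phi_x}=0$. The first two orders in $\chi$ are
\begin{equation}
\av N=\frac J\kappa,\qquad \av{(N+X_y-X_x-J\tau)^2}=\frac D\kappa .
\label{eq:JD}
\end{equation}
For $J\neq0$ we introduce $\vartheta=\kappa\tau$ and $a=\kappa(N+X_y-X_x)/J$, so that
\begin{equation}
\av a=\av\vartheta=1,\qquad \frac{\kappa D}{J^2}=\av{(a-\vartheta)^2}.
\label{eq:scaled}
\end{equation}

\subsection{Time reversal of a segment}

The reversed segment $\tilde\omega$ runs from $y$ to $x$ in the same time $\tau$, with jumps $\tilde k_i$ at times $\tau-\tau_i$. By Eq.~(\ref{eq:micro}), $\hat G^T=\hat G$ and therefore $\hat K_{\tilde\omega}=e^{-\sum_is_{k_i}/2}\hat K_\omega^T$. Almost every segment has $\pi_x,\pi_y>0$, so Eq.~(\ref{eq:p}) gives
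\begin{equation}
p(\tilde\omega)=e^{-\Sigma}p(\omega),\qquad \Sigma=\sum_is_{k_i}+\ln\frac{\pi_x}{\pi_y}.
\label{eq:FT}
\end{equation}
The same density $p$ appears on both sides. This is the role of the detectors: a readout leaves the machine in a state that is its own time reverse, even when $\hat\rho_\mathrm{s}$ is not.

Under reversal $\vartheta$ is even, while $a$, $\Sigma$ and
\begin{equation}
g=\tanh\frac\Sigma2=\frac{p(\omega)-p(\tilde\omega)}{p(\omega)+p(\tilde\omega)}
\end{equation}
are odd. Every odd quantity $o$ satisfies
\begin{equation}
\av o=\av{og},
\label{eq:odd}
\end{equation}
since both sides equal $\frac12\int d\omega\,[p(\omega)-p(\tilde\omega)]\,o(\omega)$. This identity is familiar from fluctuation-theorem TURs \cite{Falasco,Ray}. Equation~(\ref{eq:JD}) with $\nu_k=s_k$ gives $\av\Sigma=\sigma/\kappa$. Taking $o=\Sigma$, we obtain
\begin{equation}
\av{g\artanh g}=\frac{\sigma}{2\kappa}.
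\label{eq:entropy}
\end{equation}
In particular $\sigma>0$, because $g=0$ would contradict $\av{ag}=\av a=1$.

\subsection{Lower bounds on the relative fluctuations}

Let $b$ be any real number. Since $a-\vartheta$ has zero mean, $\kappa D/J^2=\av{(a-\vartheta-b)^2}-b^2$. The product $a(\vartheta+b)$ is odd, so Eq.~(\ref{eq:odd}) lets us complete a square,
\begin{align}
\av{(a-\vartheta-b)^2}={}&\av{[a-(\vartheta+b)g]^2}\nonumber\\
&+\av{(\vartheta+b)^2(1-g^2)} .
\end{align}
We drop the first term and use $\av\vartheta=1$ and $\av{\vartheta^2}=2$. This yields
\begin{align}
\frac{\kappa D}{J^2}&\geq\av{(\vartheta+b)^2(1-g^2)}-b^2\nonumber\\
&=2+2b-\av{(\vartheta+b)^2g^2}.
\label{eq:master}
\end{align}

The last average contains the unknown correlation between the duration of a segment and its irreversibility. We bound it pointwise. Put $h=2\kappa/\sigma$. For $h\leq2\ln3$, Eq.~(\ref{eq:main}) is trivial. Otherwise we choose
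\begin{equation}
b=h-\ln3,\qquad u=\max(\vartheta-\ln3,0),
\end{equation}
so that $0\leq\vartheta+b\leq h+u$. The Cauchy-Schwarz inequality gives $(h+u)^2\leq h^2/(1-\varepsilon)+u^2/\varepsilon$ for $0<\varepsilon<1$. With $\varepsilon=g^2/3$ we find
\begin{equation}
(\vartheta+b)^2g^2\leq\frac{h^2g^2}{1-g^2/3}+3u^2\leq h^2g\artanh g+3u^2 ,
\label{eq:point}
\end{equation}
which also holds at $g=0$. The second step compares the series $\sum_{n\geq1}g^{2n}/3^{n-1}$ and $\sum_{n\geq1}g^{2n}/(2n-1)$ term by term, using $3^{n-1}\geq2n-1$.

The right-hand side of Eq.~(\ref{eq:point}) no longer couples $g$ to $\vartheta$. By Eq.~(\ref{eq:entropy}) its first term averages to $h$. Its second term averages to $3\av{u^2}=6e^{-\ln3}=2$. Equation~(\ref{eq:master}) therefore becomes
\begin{equation}
\frac{\kappa D}{J^2}\geq2+2(h-\ln3)-(h+2)=\frac{2\kappa}{\sigma}-2\ln3 ,
\end{equation}
which proves Eq.~(\ref{eq:main}).

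For $\sigma\geq\kappa/\ln3$ the right-hand side is no longer positive, and another choice of $b$ is useful. We set $b=0$ in Eq.~(\ref{eq:master}) and apply Jensen's inequality,
\begin{equation}
\frac{\kappa D}{J^2}\geq\exp\big[2\av{\ln\vartheta}+\av{\ln(1-g^2)}\big].
\end{equation}
Here $\av{\ln\vartheta}=-\gamma_\mathrm{E}$, with $\gamma_\mathrm{E}$ Euler's constant. Comparing power series gives $-\ln(1-g^2)\leq2g\artanh g$. Hence, at any dissipation,
\begin{equation}
\frac D{J^2}\geq\frac1\kappa\exp\Big(-\frac\sigma\kappa-2\gamma_\mathrm{E}\Big).
\label{eq:exp}
\end{equation}

\subsection{Tightness of the bounds}
\label{sec:tight}

We first show that the constant in Eq.~(\ref{eq:main}) must be at least $2$. The example is a quantum version of run-and-tumble motion, whose precision was studied classically in Ref.~\cite{Shreshtha}. Take a qubit with $\hat H=0$ and $\hat M=\sqrt{2\kappa}\ket1\!\bra1$. The states $\ket\pm=(\ket0\pm i\ket1)/\sqrt2$, with projectors $\hat P_\pm$, are time reverses of each other. The jump operators
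\begin{equation}
\sqrt w\,\hat P_+,\qquad\sqrt{we^{-s}}\,\hat P_-,\qquad\sqrt r\,\ket+\!\bra- ,
\end{equation}
with $r=w(1-e^{-s})$, satisfy Eq.~(\ref{eq:micro}) with entropies $s$, $-s$ and $0$. They arise from collisions at rate $w$ with thermal oscillators, $p_n\propto e^{-sn}$, under the symmetric unitary that maps $\ket{+,n}\mapsto\ket{+,n+1}$, $\ket{-,n+1}\mapsto\ket{-,n}$ and $\ket{-,0}\mapsto\ket{+,0}$. We count the quanta given to the oscillators, $\nu=1,-1,0$.

The populations $p_\pm$ follow a two-state process with rates $\kappa/2$ for $+\to-$ and $\kappa/2+r$ for $-\to+$. In the NESS, $p_+-p_-=m=r/(\kappa+r)$. The count is a Poisson process modulated by this telegraph signal, so that
\begin{align}
J&=w(p_+-e^{-s}p_-),\qquad\sigma=sJ,\nonumber\\
D&=w(p_++e^{-s}p_-)+\frac{2p_+p_-w^2(1+e^{-s})^2}{\kappa+r}.
\end{align}
Let $w\to\infty$ at fixed $r$. Then $J/w\to m$, $\sigma\to(\kappa+r)m^2$ and $D/w^2\to2(1-m^2)/(\kappa+r)$. Consequently,
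\begin{equation}
\frac D{J^2}-\frac2\sigma\to-\frac2{\kappa+r}.
\end{equation}
Since $r>0$ is arbitrary, the best constant in Eq.~(\ref{eq:main}) lies between $2$ and $2\ln3$.

Next we show that no power law can replace the exponential in Eq.~(\ref{eq:exp}). Take $d\geq3$ configurations with detectors $\hat M_x=\sqrt\kappa\ket x\!\bra x$, and let $\ket\pm=d^{-1/2}\sum_xe^{\pm2\pi ix/d}\ket x$. The orthogonal complement of these two states has a real orthonormal basis $\ket{z_i}$ and a projector $\hat P_0$. We use the pairs of jump operators
\begin{align}
&\sqrt\gamma\,\ket+\!\bra{z_i},&&\sqrt{\gamma e^{-s}}\,\ket{z_i}\!\bra-,\nonumber\\
&\sqrt{\gamma e^{-s}}\,\ket{z_i}\!\bra+,&&\sqrt{\gamma e^{-s}}\,\ket-\!\bra{z_i},\nonumber\\
&\sqrt w\,\hat P_+,&&\sqrt w\,\hat P_- ,
\end{align}
which satisfy Eq.~(\ref{eq:micro}). Only the first line carries entropy, $\pm s$, and only the last is counted, with $\nu=\pm1$. We choose $e^s=d^2$, $\gamma=\kappa d^2/(d-2)$ and $w=\kappa d$.

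The populations of $\hat P_\pm$ and $\hat P_0$ follow a closed three-state process. With $\hat V=\hat P_+-\hat P_-$,
\begin{align}
\mathcal L^\dagger\hat V&=-2\kappa\hat V+\gamma(1-e^{-s})\hat P_0,\nonumber\\
\mathcal L^\dagger\hat P_0&=2\kappa(1-1/d)-[2\kappa+\gamma(1+e^{-s})]\hat P_0 .
\end{align}
The NESS averages thus obey $\bar V=1-O(1/d)$ and $\gamma\bar P_0\leq2\kappa$, so that $\sigma\leq s\gamma\bar P_0\leq4\kappa\ln d$. The covariance of $V$ with a later $P_0$ starts at $-\bar V\bar P_0$ and keeps its sign. The autocovariance of $V$ is therefore at most $(1-\bar V^2)e^{-2\kappa\tau}$. It follows that $J=w\bar V$ and $D\leq w+w^2(1-\bar V^2)/\kappa$. As $d\to\infty$, this gives $\kappa D/J^2=O(1/d)=O(e^{-\sigma/4\kappa})$.

\section{DQD heat engine monitored by a QPC}
\label{sec:DQD}

\subsection{Counting statistics of the DQD}

We now turn to the model of Ref.~\cite{Bettmann},
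\begin{equation}
\hat H=\epsilon_1\hat c_1^\dagger\hat c_1+\epsilon_2\hat c_2^\dagger\hat c_2+t(\hat c_1^\dagger\hat c_2+\hat c_2^\dagger\hat c_1),
\end{equation}
with real $t\neq0$ and $\hat M=\sqrt\Gamma\,\hat c_1^\dagger\hat c_1$. The hot reservoir acts through $\sqrt{\gamma_\rH f_\rH}\,\hat c_1^\dagger$ and $\sqrt{\gamma_\rH(1-f_\rH)}\,\hat c_1$, where $f_\rH$ is its Fermi function at $\epsilon_1$. The cold reservoir acts likewise on dot 2. We write $\tilde\gamma=\gamma_\rH+\gamma_\rC$, $\Delta\epsilon=\epsilon_2-\epsilon_1$ and $\Delta f=f_\rH-f_\rC>0$, and count the particles that enter from the hot side. Then
\begin{equation}
\sigma=\mathcal AJ,\qquad\mathcal A=\ln\frac{f_\rH(1-f_\rC)}{f_\rC(1-f_\rH)}.
\end{equation}
The noise of dephased DQDs has been computed before \cite{Kiesslich,PrechKUR}. We derive it here in a form that can be optimized exactly.

Consider the eigenvalue problem $\mathcal L_\chi\hat\rho=\lambda\hat\rho$. No jump feeds the coherence $z=\bra{10}\hat\rho\ket{01}$, which obeys
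\begin{equation}
(\lambda+\Lambda-i\Delta\epsilon)z=it(p_{10}-p_{01}),\qquad\Lambda=\frac{\tilde\gamma+\Gamma}2 .
\end{equation}
Population flows from $\ket{10}$ to $\ket{01}$ at the rate $2t\,\mathrm{Im}\,z=W(p_{10}-p_{01})$, where
\begin{equation}
W(\lambda)=\frac{2t^2(\lambda+\Lambda)}{(\lambda+\Lambda)^2+\Delta\epsilon^2}.
\end{equation}
Let $\mathbf e$ be the vector with entries $+1$ at $10$, $-1$ at $01$ and zero elsewhere. The four populations satisfy $\lambda\mathbf p=\mathsf L\mathbf p-W\mathbf e\mathbf e^T\mathbf p$, with
\begin{align}
\mathsf L&=\gamma_\rH(\mathsf P_\rH-1)\otimes1+\gamma_\rC\,1\otimes(\mathsf P_\rC-1),\nonumber\\
\mathsf P_\rH&=(1-f_\rH,\;f_\rH e^\chi)^T(1,\;e^{-\chi}),\nonumber\\
\mathsf P_\rC&=(1-f_\rC,\;f_\rC)^T(1,\;1).
\end{align}
The eigenvalue condition is thus $1+W\mathbf e^T(\lambda-\mathsf L)^{-1}\mathbf e=0$.

The matrices $\mathsf P_\rH$ and $\mathsf P_\rC$ are projectors. One finds $\mathbf e^T\mathbf e=2$, $\mathbf e^T(\mathsf P_\rH\otimes1)\mathbf e=\mathbf e^T(1\otimes\mathsf P_\rC)\mathbf e=1$ and $\mathbf e^T(\mathsf P_\rH\otimes\mathsf P_\rC)\mathbf e=-\Omega$, where
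\begin{equation}
\Omega=f_\rH(1-f_\rC)(e^\chi-1)+f_\rC(1-f_\rH)(e^{-\chi}-1)
\end{equation}
is the variable known from the symmetric exclusion process \cite{Derrida}. The condition becomes
\begin{equation}
\frac1W+\frac{1+\Omega}{\lambda+\gamma_\rH}+\frac{1+\Omega}{\lambda+\gamma_\rC}=\frac\Omega\lambda+\frac\Omega{\lambda+\tilde\gamma},
\end{equation}
or, after solving for $1+\Omega$,
\begin{equation}
1+\Omega=\Big(1+\frac\lambda{\gamma_\rH}\Big)\Big(1+\frac\lambda{\gamma_\rC}\Big)\Big(1+\frac{\lambda(\lambda+\tilde\gamma)}{(2\lambda+\tilde\gamma)W(\lambda)}\Big).
\end{equation}
Expanding the logarithm of both sides to second order in $\chi$ gives
\begin{align}
J&=\frac{\Delta f}R,\qquad D=J\Big[\coth\frac{\mathcal A}2-(1-F)\Delta f\Big],\label{eq:DQD}\\
F&=\frac{R_\rH^2+R_\rC^2+R_t^2+2qR_t}{R^2}.\label{eq:F}
\end{align}
Here $R=R_\rH+R_\rC+R_t$, $R_{\rH(\rC)}=1/\gamma_{\rH(\rC)}$, and
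\begin{equation}
R_t=\frac{\Lambda^2+\Delta\epsilon^2}{2t^2\Lambda},\qquad
q=\frac1{\tilde\gamma}-\frac1\Lambda\,\frac{\Lambda^2-\Delta\epsilon^2}{\Lambda^2+\Delta\epsilon^2}.
\end{equation}
The number $F$ is the Fano factor at infinite bias. The second term of $q$ is the coherent correction common to machines with one coherent transition \cite{Kalaee,Li}. The ratio $D\sigma/J^2$ depends on $\Gamma$ only through $F$. The measurement strength that minimizes it is therefore independent of the temperatures and chemical potentials.

\subsection{Threshold for the classical bound}

At fixed $\mathcal A$, the difference $\Delta f$ is largest for $f_\rH+f_\rC=1$, so $\Delta f\leq\tanh(\mathcal A/4)$. With $\zeta=\mathcal A/2$ we also have
\begin{equation}
\coth\zeta-\frac1\zeta-\frac23\tanh\frac\zeta2=\frac{\zeta\cosh\zeta+2\zeta-3\sinh\zeta}{3\zeta\sinh\zeta}\geq0,
\end{equation}
because the numerator has no negative Taylor coefficient. Equation~(\ref{eq:DQD}) then yields
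\begin{equation}
\frac D{J^2}-\frac2\sigma=R\Big[\frac{\coth\zeta-1/\zeta}{\Delta f}-1+F\Big]\geq R\Big(F-\frac13\Big),
\label{eq:gap}
\end{equation}
with equality in the limit $f_\rH,f_\rC\to1/2$. This limit can be taken in the engine regime, by choosing $\epsilon_1-\mu_\rH=T_\rH\mathcal A$, $\epsilon_2-\mu_\rC=2T_\rC\mathcal A$ and $T_\rH>2T_\rC$. Thus \emph{the DQD obeys the classical TUR at all biases if and only if $F\geq1/3$}.

Since $R_\rH^2+R_\rC^2+R_t^2\geq R^2/3$, a sufficient condition is $q\geq0$, that is,
\begin{equation}
\Delta\epsilon^2\geq\Lambda^2\,\frac{\tilde\gamma-\Lambda}{\tilde\gamma+\Lambda}.
\label{eq:qpos}
\end{equation}
For $\Gamma\geq\tilde\gamma$ the right-hand side is not positive, so the classical TUR holds for all parameters.

For $\Gamma<\tilde\gamma$, define $\xi=(\tilde\gamma-\Gamma)/(\tilde\gamma+\Gamma)$ and $y=R_t/R$. We have $q\geq-\xi/\tilde\gamma\geq-\xi(R_\rH+R_\rC)/4$ and $R_\rH^2+R_\rC^2\geq(R_\rH+R_\rC)^2/2$. It follows that
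\begin{equation}
F\geq\frac{(1-y)^2}2+y^2-\frac\xi2y(1-y)\geq\frac{8-\xi^2}{8(3+\xi)}.
\label{eq:Fmin}
\end{equation}
Equality holds for $\Delta\epsilon=0$, $\gamma_\rH=\gamma_\rC$ and the value of $t$ that gives $y=(2+\xi)/(6+2\xi)$. This minimum lies below $1/3$ for every $\xi>0$, so \emph{the threshold $\Gamma=\gamma_\rH+\gamma_\rC$ is sharp}. The minimum grows with $\Gamma$ from $7/32$, its value for the unmonitored DQD of Refs.~\cite{Ptaszynski,Prech}. At given $f_\rH$ and $f_\rC$, no monitored DQD therefore reaches a lower $D\sigma/J^2$ than the best unmonitored one.

For a fixed device, however, the detector can create a violation. Take $\gamma_\rH=\gamma_\rC=\gamma$, $\Delta\epsilon^2=\gamma^2/3$ and $t^2=91\gamma^2/120$. At $\Gamma=0$ one has $q=0$, and Eq.~(\ref{eq:TUR}) holds at all biases. At $\Gamma=\gamma/2$ one has $R_t=1/\gamma$ and $q=-17/(910\gamma)$. Then $F=1/3-17/4095$, and Eq.~(\ref{eq:TUR}) is slightly violated at small bias.

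The DQD also shows that the order $1/\kappa$ in Eq.~(\ref{eq:main}) is needed for real jump operators. For $\gamma_\rH=\gamma_\rC=\Gamma=\gamma$, $\Delta\epsilon=0$ and $t^2=3\gamma^2/4$, the right-hand side of Eq.~(\ref{eq:gap}) equals $-1/(18\kappa)$.

\subsection{Precision under dephasing-assisted transport}

Dephasing can raise the current only if $|\Delta\epsilon|>\tilde\gamma/2$, and it then does so up to $\Gamma_0=4\Delta\epsilon^2/\tilde\gamma-\tilde\gamma$ \cite{Bettmann}. The right-hand side of Eq.~(\ref{eq:qpos}) never exceeds $\tilde\gamma^2/4$. Every such device therefore obeys the classical TUR at every measurement strength, as Ref.~\cite{Bettmann} observed numerically.

For the symmetric couplings used there, we can also prove that $F$ lies below its unmonitored value throughout $0<\Gamma\leq\Gamma_0$. In units $\gamma_\rH=\gamma_\rC=1$, put $B=2-2q$. Then
\begin{equation}
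2F-1=\frac{R_t^2-2BR_t}{(2+R_t)^2}.
\label{eq:sym}
\end{equation}
Let the index $0$ on $B$ and $R_t$ denote values at $\Gamma=0$, where $\Lambda=1$. In the range considered, $1<\Lambda\leq\Delta\epsilon^2$ and hence $R_t\leq R_{t0}$. The ratio $(\Lambda^2-\Delta\epsilon^2)/(\Lambda^2+\Delta\epsilon^2)$ increases with $\Lambda$ from a value in $(-1,0)$, so $B>B_0>-1$. Moreover $BR_t>B_0R_{t0}$, because
\begin{equation}
2t^2BR_t=\Lambda+2+\Delta\epsilon^2\,\frac{\Lambda-2}{\Lambda^2}>3-\Delta\epsilon^2 .
\end{equation}
If $B_0\geq0$, we replace $BR_t$ by $B_0R_{t0}$ in Eq.~(\ref{eq:sym}). If $B_0<0$, we replace $B$ by $B_0$. Either replacement strictly increases the expression and leaves an increasing function of $R_t$, which takes the unmonitored value at $R_{t0}$. This proves the claim. Since $J$ is not reduced, both $D\sigma/J^2$ and $D/J^2$ are lowered, and by continuity this persists somewhat beyond $\Gamma_0$.

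The reduction of $D\sigma/J^2$ does not extend to all asymmetric couplings. To first order in $1/t^2$, Eq.~(\ref{eq:F}) gives
\begin{equation}
\partial_\Lambda F=-\frac{2\big[(R_\rH+R_\rC-3/\tilde\gamma)\,\partial_\Lambda R_t+\partial_\Lambda^2R_t\big]}{(R_\rH+R_\rC)^2}.
\end{equation}
At $\Gamma=0$ and large detuning this is positive if $\gamma_\rH/\gamma_\rC+\gamma_\rC/\gamma_\rH>5$. For large enough $t$, weak monitoring then raises both the current and the entropic cost of its precision.

\section{Discussion}
\label{sec:disc}

We have shown that the relative fluctuations of a monitored machine can undercut the classical bound by at most $2\ln3$ readout times. Equivalently, $D\sigma/J^2\geq2-(2\ln3)\,\sigma/\kappa$. A sizable violation of the TUR thus requires the machine to produce an entropy of at least order one between two readouts, whatever its size and Hamiltonian.

Equation~(\ref{eq:main}) also gives an estimate of the dissipation from measured quantities,
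\begin{equation}
\sigma\geq\frac{2J^2}{D+(2\ln3)J^2/\kappa}.
\end{equation}
For a two-terminal engine we apply it to the net power $P=\dot Q_\rH+\dot Q_\rC$, with diffusion coefficient $D_P$. Since $\sigma=P(\eta_C-\eta)/(\eta T_\rC)$, where $\eta_C$ is the Carnot efficiency, the efficiency $\eta$ obeys
\begin{equation}
\eta\leq\eta_C\Big[1+\frac{2T_\rC P}{D_P+(2\ln3)P^2/\kappa}\Big]^{-1}.
\end{equation}
At fixed $\kappa$ and $T_\rC$, Carnot efficiency is therefore out of reach at finite power and finite fluctuations. For $\kappa\to\infty$ one recovers the classical trade-off of Ref.~\cite{Pietzonka}. Equations~(\ref{eq:main}) and (\ref{eq:exp}) remain true if the detectors' own entropy production is added to $\sigma$, since this only weakens them.

Equation~(\ref{eq:main}) is not stronger than earlier quantum TURs at every parameter value, but it recovers the classical bound where they do not. The relation of Ref.~\cite{Brandner} has the form $D\sigma/J^2\geq\mathcal A/\sinh(\mathcal A/2)$, which stays below $2$ at any measurement strength. In Ref.~\cite{Vu}, $1+\delta=\partial_\theta\ln J$ when each jump rate is multiplied by $1+\theta\ell_k$, where $\ell_k$ is the ratio of net to total flux through the pair $(k,\tilde k)$. For the DQD with $\Gamma\to\infty$, the current and all $\ell_k$ vanish, while by Eq.~(\ref{eq:DQD}) the logarithmic derivatives of $J$ with respect to the rates stay bounded. That lower bound on $D\sigma/J^2$ then tends to $0$, whereas ours tends to $2$.

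Several questions remain open. We have not determined the optimal constant within $[2,2\ln3]$. For real jump operators we have shown only that it lies between $1/18$ and $2\ln3$. Our derivation needs time-reversal symmetry and Markovian detectors. It also needs $\kappa>0$, which fails if detectors linear in the occupations monitor two electrons on four or more dots. It would be interesting to know whether the slowest dephasing rate can take the place of $\kappa$ in such systems.

\end{document}
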